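\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering,textwidth=15.24cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dint}{\mathrm{d}}

\title{A short proof of non-uniqueness in a coarsening model\\
  with local interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Helmers, Niethammer and Vel\'azquez showed that the lattice equation
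  $\dot x=\Delta x^{-\beta}$, in which particles are deleted on
  reaching size zero, can have two solutions with the same initial
  data if $\beta\geq\beta_*\approx0.71$. We give a short,
  self-contained proof of their theorem that works for every
  $\beta>0$. The matched asymptotic analysis of vanishing particles is
  replaced by a sign pattern and one monotone quantity. The
  compactness estimates that we need also give their global existence
  theorem.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Coarsening patterns such as sand ripples \cite{HK02} can be described
by a row of masses that exchange material with their neighbors, the
larger ones growing at the expense of the smaller. Helmers, Niethammer
and Vel\'azquez \cite{HNV} began the rigorous study of the model
\begin{equation}
  \label{eq:intro}
  \dot x_k = x_{k-1}^{-\beta}-2x_k^{-\beta}+x_{k+1}^{-\beta},
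  \qquad k\in\bbZ,\quad\beta>0,
\end{equation}
where a particle of size zero is deleted and its two neighbors become
adjacent. They constructed global solutions for data of positive
density. Their main theorem \cite[Theorem~4.1]{HNV} states that
solutions need not be unique if
\[
  \beta\geq\beta_*=\frac{\ln4-\ln3}{\ln3-\ln2},
\]
and they expected that this restriction could be relaxed or removed.
Eichenberg \cite{Ei18} later used time reversal to construct solutions
that coarsen at the rate predicted by scaling. We know of no proof of
non-uniqueness other than the original one.

In the example of \cite{HNV}, particles of size one are separated by
smaller and smaller pairs, tuned so that the two members of each pair
vanish simultaneously. A perturbation far to the right unbalances one
pair after another and grows on its way to the origin. To establish
this growth, \cite{HNV} determines the asymptotics of a vanishing
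pair, linearizes around them, matches the result to a special solution
of the nonlinear two-particle problem, and analyzes a phase portrait.
The last step is the source of the condition on $\beta$.

In this paper we prove the same theorem for all $\beta>0$ without any
of these steps. There are three simplifications.
\begin{enumerate}
\item After a change of signs, the perturbation of a pair solves a
  linear system with positive coefficients. It follows that its size,
  multiplied by a fixed power of the size of one of the two particles,
  is nondecreasing. This gives the amplification at once.
\item The induction from pair to pair carries a single inequality: the
  perturbation of one particular particle is comparable to the largest
  perturbation seen so far.
\item The initial perturbation is chosen by the intermediate value
  theorem, so a crude lower bound for the amplification is enough. We
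  neither need nor recover the sharp rate computed in \cite{HNV}.
\end{enumerate}

Several ideas are taken from \cite{HNV}: the form of the initial data,
their tuning by a topological argument, the rule by which a pair
distributes its mass \cite[Lemma~4.20]{HNV}, and the use of traps and
local masses in the a priori estimates. No result of that paper is
assumed. Alternating the signs is a standard device for competitive
tridiagonal systems; see for instance \cite{Sm84}. Apart from textbook
analysis we use only the Poincar\'e--Miranda theorem.

Section~\ref{sec:setup} describes the setting.
Section~\ref{sec:existence} is a condensed version of the compactness
theory of \cite[Section~3]{HNV}, and Section~\ref{sec:nonuniqueness}
contains the statement and the new proof of non-uniqueness.

\section{Setup}
\label{sec:setup}

\subsection{Notion of solution}

Throughout the paper
\[
  p=\beta+1,\qquad g(s)=s^{-\beta}\ \text{ for }s>0,\qquad g(0)=0.
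\]
Let $\ell^\infty_+$ be the set of bounded nonnegative sequences on
$\bbZ$. Particle $k$ of $x\in\ell^\infty_+$ is \emph{alive} if
$x_k>0$, and $\sigma_-(k)<k<\sigma_+(k)$ denote the nearest living
particles on either side. The precise form of \eqref{eq:intro} is
\begin{equation}
  \label{eq:master}
  \dot x_k=\Delta_\sigma g(x_k)
  :=\big(g(x_{\sigma_-(k)})-2g(x_k)+g(x_{\sigma_+(k)})\big)
  \chi_{\{x_k>0\}},
\end{equation}
where a term is omitted if the corresponding neighbor does not exist.
We use the solution concept of \cite[Definition~2.1]{HNV}.

\begin{definition}
  A map $x\colon[0,\infty)\to\ell^\infty_+$ is a \emph{solution} if,
  for every $k$, the function $x_k$ is continuous, $g(x_k)$ is locally
  integrable, and
  $x_k(t)-x_k(s)=\int_s^t\Delta_\sigma g(x_k)\,\dint t'$ for
  $0\leq s\leq t$.
\end{definition}

\subsection{Finite systems}

Let the initial data be positive on a finite interval $J\subset\bbZ$
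and zero elsewhere. Until a particle vanishes, \eqref{eq:master} is an
ordinary differential equation with smooth right hand side. From
$\dot x_k\geq-2g(x_k)$ we get
\begin{equation}
  \label{eq:basic}
  x_k(t)^p\geq x_k(s)^p-2p(t-s)\qquad\text{for }s\leq t.
\end{equation}
Moreover, if $l\leq l'$ are the first and last living particle in an
interval $I$, the mass $M_I=\sum_{k\in I}x_k$ satisfies
\begin{equation}
  \label{eq:mass}
  \dot M_I=g(x_{\sigma_-(l)})-g(x_l)-g(x_{l'})+g(x_{\sigma_+(l')}).
\end{equation}
In particular $M_J$ decreases. Each $x_k^p+2pt$ is therefore monotone
and locally bounded, so the $x_k$ have limits if the smooth solution
ceases to exist at a finite time. At least one limit is then zero, and
we restart with the survivors. This determines a unique continuous
evolution on $[0,\infty)$, the \emph{finite solution} on $J$. Each
$k\in J$ has a \emph{vanishing time} $\tau_k\in(0,\infty]$, meaning
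that $x_k(t)>0$ exactly for $t<\tau_k$. Inequality \eqref{eq:basic}
holds for all times, and \eqref{eq:mass} holds between vanishing
times. Integrability of $g(x_k)$ will follow from
\eqref{eq:integrable} below.

\begin{lemma}[Isolated groups vanish]
  \label{lem:group}
  Set $\Lambda=(2p+2^{p/\beta})^{1/p}$. Consider a finite solution on
  $J$, an interval $I\subset J$ and a time $t$, and let $M=M_I(t)$. If
  $x_l(t)\geq\Lambda M$ for each $l\in J\setminus I$ adjacent to $I$,
  then $M_I$ is nonincreasing on $[t,\infty)$ and $M_I(t+M^p)=0$.
\end{lemma}

\begin{proof}
  We may assume $M>0$. By \eqref{eq:basic} the adjacent particles have
  size at least $2^{1/\beta}M$ on $[t,t+M^p]$. On this interval
  \eqref{eq:mass} gives $\dot M_I\leq g(M)-2g(M_I)$ as long as
  $M_I>0$. Hence $M_I$ cannot exceed $M$, and so
  $\dot M_I\leq-M^{-\beta}$ until $M_I=0$.
\end{proof}

\section{Existence of solutions}
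\label{sec:existence}

We consider data that are positive on an interval $J$ and satisfy, for
some $d,A>0$,
\begin{equation}
  \label{eq:density}
  M_I\geq d|I|-A\qquad\text{for all finite intervals }I\subset J.
\end{equation}
In \cite[Assumption~3.1]{HNV}, $\bbZ$ is divided into blocks of length
$L_0$ with mean size at least $d$. This implies \eqref{eq:density}
with $A=2dL_0$. We call a particle of size at least $d/2$ a
\emph{trap}.

\subsection{A priori estimates}

\begin{lemma}
  \label{lem:apriori}
  For $T>0$ there are $L\in\bbN$ and $K,\rho>0$, depending only on
  $\beta,d,A,T$, such that every finite solution on $J$ whose data
  satisfy \eqref{eq:density} has the following properties for $k\in J$
  and $0\leq s\leq t\leq T$.
  \begin{enumerate}
  \item Any $L$ consecutive indices of $J$ contain a trap at time $t$.
  \item $|x_k(t)-x_k(s)|\leq K(t-s)^{1/p}$.
  \item If $x_k(t)<\rho$, then $\tau_k\leq t+Kx_k(t)^p$.
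  \end{enumerate}
\end{lemma}

\begin{proof}
  By \eqref{eq:basic} there is $h=h(\beta,d)\in(0,1]$ such that a trap
  at time $s$ has size at least $d/4$ on $[s,s+h]$.

  (1) Suppose that \eqref{eq:density} holds at time $s$ with a
  constant $A'$. Then any $L'=\lceil2A'/d\rceil$ consecutive indices
  of $J$ contain a trap. So an interval $I\subset J$ with
  $|I|\geq2L'$ has a subinterval $I'$ with $|I'|\geq|I|-2L'$ whose
  endpoints are traps, and $\dot M_{I'}\geq-2g(d/4)$ on $[s,s+h]$ by
  \eqref{eq:mass}. Thus \eqref{eq:density} holds on $[s,s+h]$ with the
  constant $A'+2dL'+2g(d/4)$, shorter intervals being trivial. After
  $\lceil T/h\rceil$ steps we obtain (1).

  (2) It suffices to treat $t-s\leq h$. By \eqref{eq:basic} every
  particle satisfies $x_l(t)-x_l(s)\geq-(2p(t-s))^{1/p}$. By (1), $k$
  lies in an interval $I\subset J$ with $|I|\leq2L$ whose two adjacent
  indices are traps at time $s$ or lie outside $J$. Then
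  $M_I(t)-M_I(s)\leq2g(d/4)(t-s)$. Subtracting the lower bounds for
  the other particles of $I$ gives the upper bound for $x_k$.

  (3) Put $\rho=(1+\Lambda)^{-L}d/2$. Start with $I=\{k\}$, and add an
  adjacent index $l\in J$ to $I$ as long as there is one with
  $x_l(t)\leq\Lambda M_I(t)$. Each addition multiplies the mass by at
  most $1+\Lambda$. By (1) the process stops before $|I|=L$, and so
  $M_I(t)\leq(1+\Lambda)^Lx_k(t)$. Now apply Lemma~\ref{lem:group}.
\end{proof}

\subsection{Passage to the limit}

\begin{lemma}[Compactness]
  \label{lem:compact}
  Let $x^n$ be finite solutions on intervals $J_n$ that either all
  equal $J$ or increase to $J=\bbZ$. Suppose that their data are
  uniformly bounded, satisfy \eqref{eq:density} with the same $d,A$,
  and converge pointwise to a limit that is positive on $J$. Then,
  along a subsequence, each $x^n_k$ converges locally uniformly on
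  $[0,\infty)$. The limit $x$ is a solution, has the vanishing times
  $\tau_k=\lim\tau^n_k$, and satisfies \eqref{eq:basic} and the
  assertions of Lemma~\ref{lem:apriori}.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:apriori}(2), the Arzel\`a--Ascoli theorem and a
  diagonal argument, we may assume that $x^n_k\to x_k$ locally
  uniformly and $\tau^n_k\to\tau_k\in[0,\infty]$ for all $k\in J$. All
  the estimates pass to the limit, so $x(t)\in\ell^\infty_+$. Clearly
  $x_k(t)=0$ for $t\geq\tau_k$, and Lemma~\ref{lem:apriori}(3) gives
  $x_k(t)>0$ for $t<\tau_k$.

  Fix $T$. If $t\leq T$ is none of the countably many $\tau_l$, then
  for each $l$ and all large $n$, particle $l$ is alive in $x^n(t)$ if
  and only if it is alive in $x(t)$. Neighbors are at distance at most
  $L$ by Lemma~\ref{lem:apriori}(1). Hence $g(x^n_k)\to g(x_k)$ and
  $\Delta_\sigma g(x^n_k)\to\Delta_\sigma g(x_k)$ almost everywhere.
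  Finally, Lemma~\ref{lem:apriori}(3) implies
  \begin{equation}
    \label{eq:integrable}
    g(x^n_l(t))\leq\rho^{-\beta}+\big(K/|\tau^n_l-t|\big)^{\beta/p}
    \qquad\text{for }t\leq T.
  \end{equation}
  Since $\beta/p<1$, both sequences are uniformly integrable on
  $[0,T]$, and Vitali's theorem lets us pass to the limit in the
  integral equation.
\end{proof}

For finite $J$ the limit solves the smooth equation between its
vanishing times, so it is the finite solution with the limiting data.
This proves the following.

\begin{corollary}
  \label{cor:continuity}
  The finite solution on $J$, in the topology of locally uniform
  convergence, and its vanishing times depend continuously on the data
  in $(0,\infty)^J$.
\end{corollary}

Applying Lemma~\ref{lem:compact} to truncations of given data, we also
recover \cite[Theorem~3.9]{HNV}.

\begin{theorem}[Global existence]
  For positive data in $\ell^\infty_+$ that satisfy
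  \eqref{eq:density} on $\bbZ$ there is a solution on $[0,\infty)$
  with vanishing times $\tau_k$. It satisfies
  $x_k(t)^p\leq2p(\tau_k-t)$ for $t\leq\tau_k<\infty$. For each $T>0$
  there is $K=K(\beta,d,A,T)$ such that
  $|x_k(t)-x_k(s)|\leq K|t-s|^{1/p}$ on $[0,T]$, and
  $Kx_k(t)^p\geq\tau_k-t$ whenever $t\leq\tau_k\leq T$.
\end{theorem}

\section{Non-uniqueness}
\label{sec:nonuniqueness}

For $N\geq1$ and positive numbers $R^N_{j,i}$, let $\alpha^N$ vanish
outside $\{-3N,\dots,3N\}$, and set
\begin{align*}
  \alpha^N_k&=1 &&\text{for }-3N\leq k<0\text{ and for }k=0,3,\dots,3N,\\
  \alpha^N_{3j+i}&=R^N_{j,i} &&\text{for }0\leq j<N,\ i=1,2.
\end{align*}
We call the particles in the first line \emph{large}, and we refer to
the particles $3j+1$, $3j+2$ as \emph{pair $j$}. Let $\bar x^N$ be the
finite solution with data $\alpha^N$. Let $x^N$ be the finite solution
with the same data except that $x^N_{3N}(0)=1+\eps^N$.

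\begin{theorem}
  \label{thm:main}
  Let $\beta>0$. There are positive numbers $R^N_{j,i}$, decreasing in
  $j$, and positive numbers $\eps^N\to0$ with the following
  properties.
  \begin{enumerate}
  \item For all $j\geq0$ and $i=1,2$ the limit
    $R_{j,i}=\lim_{N\to\infty}R^N_{j,i}$ exists and is positive.
  \item There are $\bar x,x\colon[0,\infty)\to\ell^\infty_+$ such
    that, along a subsequence, $\bar x^N_k\to\bar x_k$ and
    $x^N_k\to x_k$ in $C([0,T])$ for all $k\in\bbZ$ and all $T>0$.
  \item Both $\bar x$ and $x$ are solutions with the initial data
    $\alpha$ given by $\alpha_k=1$ for $k<0$ and $\alpha_{3j}=1$,
    $\alpha_{3j+i}=R_{j,i}$ for $j\geq0$. However,
    $x_0(T_0)\neq\bar x_0(T_0)$ for some $T_0>0$.
  \end{enumerate}
\end{theorem}

\subsection{Overview of the proof}

For a small parameter $\gamma\in(0,1/4)$ we set
\[
  R_j=\gamma^{j+1},\qquad\omega=\gamma^\beta,\qquad
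  T_j=(3R_j)^p\ \text{ for }j<N,\qquad T_N=0.
\]
We only use data with
\begin{equation}
  \label{eq:data}
  R^N_{j,1}=R_j,\qquad \tfrac12R_j\leq R^N_{j,2}\leq2R_j,\qquad
  0\leq\eps^N\leq\tfrac12,
\end{equation}
so that $R^N_{j,i}$ decreases in $j$. Note that $R_j^p\leq\omega$. From
now on $c,C>0$ and the constants in $O(\cdot)$ depend only on $\beta$.
We shall require $\gamma$ to be small at finitely many places, always
in terms of $\beta$ alone.

In Section~\ref{sec:choice} we show that pair $j$ vanishes between the
times $T_{j+1}$ and $T_j$, and we choose $R^N_{j,2}$ so that in
$\bar x^N$ its members vanish simultaneously. In
Section~\ref{sec:iterative} we prove that a difference $\delta$
between the two solutions at particle $3j+3$ splits the pair in $x^N$.
One member vanishes while the other still has a size $r$ that is
bounded below by a power of $\delta$ with exponent less than one. This
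leaves a difference of about $r/6$ at particle $3j$.
Section~\ref{sec:proof} iterates the estimate.

\subsection{Choice of the small particles}
\label{sec:choice}

\begin{lemma}
  \label{lem:pairs}
  Let $S_j=R_j^p\,(2^{-p}-4^{-p})/(2p)$. For small $\gamma$ we have
  $2T_{j+1}\leq S_j$, and finite solutions with data as in
  \eqref{eq:data} have the following properties.
  \begin{enumerate}
  \item The large particles stay in $[1/2,2]$ on $[0,T_0]$.
  \item Both particles of pair $j$ have size at least $R_j/4$ on
    $[0,S_j]$.
  \item The mass $M$ of pair $j$ is nonincreasing, and
    $M(t+M(t)^p)=0$ for $t\leq T_0$. In particular $M\leq3R_j$ and
    $M(T_j)=0$.
  \item If at some time the particles of a pair have sizes
    $a\geq2b>0$, then the smaller one vanishes strictly first.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The inequality $2T_{j+1}\leq S_j$ follows from
  $R_{j+1}=\gamma R_j$. The data satisfy \eqref{eq:density} with
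  $d=1/3$ and $A=1$, so (1) follows from Lemma~\ref{lem:apriori}(2)
  with $T=1$. Claim (2) follows from \eqref{eq:basic}. For (3) we take
  $3\Lambda\gamma\leq1/2$ and apply Lemma~\ref{lem:group}, first at
  time $0$ and then at time $t$.

  In the situation of (4), let $M=a+b$ at the given time, so that
  $a-b\geq M/3$. As long as $a>b>0$ we have
  \[
    \dot a-\dot b\geq3\big(g(b)-g(a)\big)-g(1/2)\geq-2^\beta.
  \]
  By (3) this lasts for a time of at most $M^p$, and
  $2^\beta M^p\leq(6\gamma)^\beta M<M/3$. Hence $a-b$ is still
  positive when $b$ vanishes.
\end{proof}

The Poincar\'e--Miranda theorem \cite{Mi40,Vr89} says that a
continuous map $\Phi\colon\prod_{j=0}^{N-1}[a_j,b_j]\to\bbR^N$ has a
zero if, for each $j$, the component $\Phi_j$ is nonpositive on the
face $\{\xi_j=a_j\}$ and nonnegative on the face $\{\xi_j=b_j\}$.

\begin{proposition}
  \label{pro:balanced}
  For each $N$ the numbers $R^N_{j,2}$ in \eqref{eq:data} can be
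  chosen so that in $\bar x^N$ the two particles of every pair vanish
  simultaneously. With this choice,
  \begin{equation}
    \label{eq:balanced}
    \tfrac12\bar x^N_{3j+1}(t)\leq\bar x^N_{3j+2}(t)\leq2\bar x^N_{3j+1}(t)
    \qquad\text{for }t\geq0,\ 0\leq j<N.
  \end{equation}
\end{proposition}

\begin{proof}
  Regard the differences $\Phi_j=\bar\tau_{3j+2}-\bar\tau_{3j+1}$ of
  vanishing times of $\bar x^N$ as functions of
  $(R^N_{j,2})_j\in\prod_j[R_j/2,2R_j]$. They are finite by
  Lemma~\ref{lem:pairs}(3) and continuous by
  Corollary~\ref{cor:continuity}. By Lemma~\ref{lem:pairs}(4) they
  have the required signs on the faces, so $\Phi$ has a zero. At this
  zero, \eqref{eq:balanced} follows from Lemma~\ref{lem:pairs}(4)
  again.
\end{proof}

\subsection{Iterative estimate}
\label{sec:iterative}

We fix $N$ and the data from Proposition~\ref{pro:balanced}, and we
omit the index $N$. For $\eps\in[0,1/2]$ let
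\[
  D_k=x_k-\bar x_k,\qquad
  Z(t)=\max_{s\leq t}\max_k|D_k(s)|,\qquad
  \delta_j=Z(T_j).
\]
Our induction hypothesis is
\begin{equation}
  \tag{$H_j$}
  |D_{3j}(T_j)|\geq\delta_j/60.
\end{equation}
It holds for $j=N$, because $\delta_N=\eps=D_{3N}(0)$.

\begin{proposition}
  \label{pro:step}
  Let $\gamma$ be small and $\kappa=2^{-p-1}\beta$. If $\eps>0$,
  $0\leq j<N$ and $(H_{j+1})$ holds, then
  \begin{equation}
    \label{eq:step}
    \delta_j^{1+\kappa}\geq cR_j^{p+\kappa}\delta_{j+1}.
  \end{equation}
  If in addition $\delta_j\geq8\delta_{j+1}$, then $(H_j)$ holds.
\end{proposition}

\begin{proof}
  Shift the particle index by $3j$, so that pair $j$ consists of the
  particles $1,2$ and its large neighbors are $0,3$. Write $R=R_j$,
  $\delta=\delta_{j+1}>0$, $t_0=T_{j+1}$, $t_1=S_j$, and
  \[
    W(t)=\max_{s\leq t}\max\{|D_1(s)|,|D_2(s)|\}.
  \]
  Let $\theta$ be the first time at which one of
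  $x_1,x_2,\bar x_1,\bar x_2$ vanishes. We have $t_0\leq C\omega R^p$,
  and Lemma~\ref{lem:pairs} gives $2t_0\leq t_1<\theta\leq T_j$.

  \medskip
  \emph{Step 1: Removing the singular terms.}
  Call a particle \emph{passive} if it is large or belongs to a pair
  to the left of pair $j$. From time $t_0$ on, all particles other
  than $1,2$ and the passive ones have vanished in both solutions. By
  Lemma~\ref{lem:pairs}, passive particles have size at least
  $R/(4\gamma)$ on $[0,T_j]$. Since $T_j=(3R)^p$, it follows for
  passive $k$ and $t\leq T_j$ that
  \begin{equation}
    \label{eq:passive}
    g(x_k(t))+g(\bar x_k(t))\leq C\omega R^{-\beta},\qquad
    \int_0^t|g(x_k)-g(\bar x_k)|\,\dint s\leq C\omega Z(t).
  \end{equation}

  Let $n\in\{0,1,2\}$ be the number of living particles in the pair.
  We assign the mass of the pair to its neighbors by setting
  \[
    m_0=
    \begin{cases}
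      x_0+\frac23x_1+\frac13x_2&\text{if }n=2,\\[2pt]
      x_0+\frac12x_1+\frac12x_2&\text{if }n\leq1,
    \end{cases}
    \qquad
    m_3=x_0+x_1+x_2+x_3-m_0,
  \]
  and we put $m_k=x_k$ for the other passive $k$. Equation
  \eqref{eq:master} gives
  \[
    \dot m_0=g(x_{-1})-g(x_0)+\frac{g(x_3)-g(x_0)}{n+1},\qquad
    \dot m_3=g(x_{\sigma_+(3)})-g(x_3)-\frac{g(x_3)-g(x_0)}{n+1}.
  \]
  Thus $\dot m_0$ on $[0,T_j]$, and every $\dot m_k$ on $[t_0,T_j]$,
  is a linear combination of at most three values of $g$ at passive
  particles, with coefficients that depend only on $n$. The $m_k$ are
  continuous, with one exception: if one particle of the pair vanishes
  while the other has size $r$, then $m_0$ and $m_3$ jump by
  $\pm r/6$.

  Define $\bar m_k$ from $\bar x$ in the same way. These functions
  have no jumps, by Proposition~\ref{pro:balanced}. Let
  $E_k=m_k-\bar m_k$, and note that $E_0(0)=0$. Before time $\theta$
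  both solutions have $n=2$, so for $t\in[t_0,\theta)$ we obtain from
  \eqref{eq:passive} that
  \[
    |E_k(t)-D_k(t)|\leq W(t),\qquad
    |E_0(t)|+|E_k(t)-E_k(t_0)|\leq C\omega Z(t).
  \]
  Consequently $Z\leq\delta+2W+C\omega Z$. For small $\gamma$ this
  gives $Z\leq2\delta+3W$, and hence
  \begin{equation}
    \label{eq:neighbors}
    D_0=O(W+\omega\delta),\qquad
    D_3=D_3(t_0)+O(W+\omega\delta)\qquad\text{on }[t_0,\theta).
  \end{equation}

  \medskip
  \emph{Step 2: The sign pattern.}
  For $k=0,\dots,3$ let $z_k=\pm(-1)^kD_k$, with the common sign
  chosen so that $z_3(t_0)>0$. On $[0,\theta)$ we have
  $g(x_k)-g(\bar x_k)=-q_kD_k$ with the continuous coefficients
  $q_k=\beta\int_0^1(\bar x_k+uD_k)^{-p}\,\dint u$. Therefore
  \[
    \dot z_1=2q_1z_1+q_2z_2+q_0z_0,\qquad
    \dot z_2=q_1z_1+2q_2z_2+q_3z_3,\qquad z_1(0)=z_2(0)=0.
  \]
  By Lemma~\ref{lem:pairs} we have $q_0,q_3\in[c,C]$, and on $[0,t_1]$
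  also $q_1,q_2\in[cR^{-p},CR^{-p}]$. Since $|z_0|,|z_3|\leq\delta$ on
  $[0,t_0]$, Gronwall's inequality gives
  $W(t_0)\leq C\omega R^p\delta$. On $[t_0,\theta)$ we insert
  \eqref{eq:neighbors} and get
  \begin{equation}
    \label{eq:system}
    \begin{aligned}
      \dot z_1&=2q_1z_1+q_2z_2+O(W+\omega\delta),\\
      \dot z_2&=q_1z_1+2q_2z_2+f+O(W+\omega\delta),
    \end{aligned}
  \end{equation}
  where $f=q_3z_3(t_0)\in[c\delta,C\delta]$ by $(H_{j+1})$. Gronwall's
  inequality now yields $W(t_1)\leq CR^p\delta$, so the error terms in
  \eqref{eq:system} are $O(\omega\delta)$ on $[t_0,t_1]$.

  Let $(\zeta_1,\zeta_2)$ solve \eqref{eq:system} without the error
  terms and with zero data at $t_0$. The coefficients and the source
  are nonnegative, so $\zeta_1,\zeta_2\geq0$. Hence
  $\dot\zeta_2\geq c\delta$ and $\dot\zeta_1\geq cR^{-p}\zeta_2$. As
  $t_1-t_0\geq cR^p$, we find $\zeta_i(t_1)\geq cR^p\delta$ for
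  $i=1,2$. By Gronwall's inequality once more,
  $|z_i(t_1)-\zeta_i(t_1)|\leq C\omega R^p\delta$. For small $\gamma$
  we conclude that
  \begin{equation}
    \label{eq:seed}
    cR^p\delta\leq z_i(t_1)\leq W(t_1)\leq CR^p\delta\leq\delta,
    \qquad i=1,2.
  \end{equation}

  \medskip
  \emph{Step 3: Amplification.}
  Name the two particles of the pair $y,y'$, and their counterparts in
  $\bar x$ likewise $\bar y,\bar y'$, in such a way that $z_1,z_2$ are
  $y-\bar y$ and $\bar y'-y'$ in some order. Let $w=z_1+z_2$.

  Consider a time $t\in[t_1,\theta)$ such that $z_1$ and $z_2$ are
  nondecreasing on $[t_1,t]$; the time $t_1$ itself qualifies. Both
  are then positive at $t$, and \eqref{eq:balanced} gives
  \begin{equation}
    \label{eq:order}
    \bar y\leq y,\qquad y'\leq\bar y'\leq2\bar y\leq2y.
  \end{equation}
  Thus $q_1,q_2\geq\beta(2y)^{-p}=2\kappa y^{-p}$. Moreover,
  \eqref{eq:seed} implies $W\leq Cw$ and $\delta\leq CR^{-p}w$ at time
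  $t$. Since $R^p\leq\omega$ and $y\leq3R$, the error terms in
  \eqref{eq:system} are at most $C\omega y^{-p}w$ in modulus. For
  small $\gamma$ we obtain
  \[
    \dot z_i\geq\kappa y^{-p}w>0,\qquad i=1,2.
  \]
  The $z_i$ are continuously differentiable on $[t_1,\theta)$, so by
  continuation every $t\in[t_1,\theta)$ qualifies. On this interval we
  therefore have
  \[
    \frac{\dot w}{w}\geq2\kappa y^{-p}\geq-\kappa\,\frac{\dot y}{y},
  \]
  which says that \emph{$wy^\kappa$ is nondecreasing}.

  Let $r=y(\theta)$. By continuity \eqref{eq:order} holds at $\theta$,
  so $w(\theta)\leq3r$. Together with \eqref{eq:seed} and
  $y(t_1)\geq R/4$ this gives
  \begin{equation}
    \label{eq:amplification}
    3r^{1+\kappa}\geq w(t_1)\,y(t_1)^\kappa\geq cR^{p+\kappa}\delta.
  \end{equation}
  At time $\theta$ we still have $\bar y'-y'>0$. So $\bar y'$ is
  alive, and by \eqref{eq:order} so are $\bar y$ and $y$. The particle
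  that vanishes is therefore $y'$, and $E_0,E_3$ jump by $\pm r/6$ at
  $\theta$.

  \medskip
  \emph{Step 4: Transfer to the next large particle.}
  At time $\theta$ the pair has mass $r$ in $x$ and at most $3r$ in
  $\bar x$. By Lemma~\ref{lem:pairs}(3) these masses do not increase,
  and both are zero at time $\theta+(3r)^p$. Before $\theta$ we have
  $W\leq\max\{\delta,3r\}$ by \eqref{eq:seed} and Step~3. Hence, for
  passive $k$,
  \begin{equation}
    \label{eq:rough}
    |D_1|,\ |D_2|,\ |E_k-D_k|\leq\delta+3r\qquad\text{on }[t_0,T_j].
  \end{equation}

  The two solutions have the same $n$ except on a time interval of
  length at most $(3r)^p$. Apart from the jump, the first bound in
  \eqref{eq:passive} limits the change of $E_k$ on this interval to
  $C\omega R^{-\beta}r^p\leq C\omega r$, where we used $r\leq3R$. At
  all other times the second bound in \eqref{eq:passive} applies.
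  Since $E_0(0)=0$, $E_0(T_j)=D_0(T_j)$ and $|E_k(t_0)|\leq2\delta$,
  we arrive at
  \begin{align}
    \label{eq:transfer}
    |D_0(T_j)|&=r/6+O\big(\omega(r+\delta_j)\big),\\
    \label{eq:upper}
    |E_k|&\leq2\delta+r/6+C\omega(r+\delta_j)
    \qquad\text{on }[t_0,T_j].
  \end{align}

  As $|D_0(T_j)|\leq\delta_j$, equation \eqref{eq:transfer} implies
  $r\leq7\delta_j$ for small $\gamma$, and \eqref{eq:step} follows
  from \eqref{eq:amplification}. Next, \eqref{eq:rough} and
  \eqref{eq:upper} give
  $\delta_j\leq3\delta+\frac{19}{6}r+C\omega(r+\delta_j)$, so that
  $\delta_j\leq4(\delta+r)$ for small $\gamma$. If
  $\delta_j\geq8\delta$, we conclude that $\delta_j\leq8r$. Then
  \eqref{eq:transfer} yields $|D_0(T_j)|\geq r/7\geq\delta_j/56$,
  which proves $(H_j)$.
\end{proof}

\subsection{Proof of Theorem \ref*{thm:main}}
\label{sec:proof}

Fix $\gamma$ so small that the preceding results hold. Let
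$\nu=1+p/\kappa$, and with $c$ from \eqref{eq:step} choose
$\eta\in(0,1/2]$ such that $c\eta^{-\kappa}\geq8\gamma^{-\nu}$. Set
$\eta_j=\eta R_j^\nu$. None of these numbers depends on $N$.

For fixed $N$ the quantity
\[
  \Theta(\eps)=\max_{0\leq j\leq N}\delta_j/\eta_j
\]
is continuous in $\eps$ by Corollary~\ref{cor:continuity}. We have
$\Theta(0)=0$, and $\Theta(\eta_N)\geq1$ because $\delta_N=\eps$. So
there is $\eps^N\in(0,\eta_N]$ with $\Theta(\eps^N)=1$, and clearly
$\eps^N\to0$.

With this choice, suppose that $(H_{j+1})$ holds. Since
$\delta_j^\kappa\leq\eta_j^\kappa=\eta^\kappa R_j^{p+\kappa}$,
inequality \eqref{eq:step} gives
\[
  \delta_j\geq c\eta^{-\kappa}\delta_{j+1}\geq8\gamma^{-\nu}\delta_{j+1}.
\]
Hence $(H_j)$ holds by Proposition~\ref{pro:step}, and
$\delta_j/\eta_j\geq\delta_{j+1}/\eta_{j+1}$. By downward induction
from $(H_N)$, we obtain $(H_0)$, and the maximum in $\Theta(\eps^N)$
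is attained at $j=0$. Thus $\delta_0=\eta_0$ and
\begin{equation}
  \label{eq:gap}
  |x^N_0(T_0)-\bar x^N_0(T_0)|\geq\eta_0/60\qquad\text{for all }N\geq1,
\end{equation}
where $T_0=(3\gamma)^p$.

By \eqref{eq:data} we can select a subsequence of $N$ along which
$R^N_{j,i}\to R_{j,i}\in[R_j/2,2R_j]$ for all $j$ and $i$. For the
remaining $N$, which play no further role, we redefine
$R^N_{j,i}=R_{j,i}$. This gives the first assertion. The data of
$\bar x^N$ and $x^N$ both converge pointwise to $\alpha$. By
Lemma~\ref{lem:compact}, along a further subsequence $\bar x^N$ and
$x^N$ converge to solutions $\bar x$ and $x$ with initial data
$\alpha$. Finally, \eqref{eq:gap} gives
$x_0(T_0)\neq\bar x_0(T_0)$. \qed

\begin{remark}
  The data $\alpha$ admit uncountably many solutions. Indeed, given
  $a\in[0,\eta_0/60]$, Corollary~\ref{cor:continuity} and
  \eqref{eq:gap} provide a perturbation in $[0,\eps^N]$ for which the
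  left hand side of \eqref{eq:gap} equals $a$. Passing to the limit
  along a further subsequence, we obtain a solution with data $\alpha$
  and $|x_0(T_0)-\bar x_0(T_0)|=a$.
\end{remark}

\end{document}
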